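# A short proof of the Blair–Sogge Kakeya–Nikodym inequality, with no loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blair and Sogge bounded the $L^4$ norm of a Laplace eigenfunction on a compact surface by its $L^2$ mass in geodesic tubes of width $\lambda^{-1/2+\varepsilon}$. We give an elementary proof, which also yields the endpoint $\varepsilon=0$. It rests on a polynomial identity for three vectors in the plane and on Plancherel's theorem.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian surface without boundary, and let
$$-\Delta_g u=\lambda^2u,\qquad \lambda\ge1 .$$
Let $\Pi$ be the set of geodesic segments of length one, and put
$$T_r(\gamma)=\{x: d(x,\gamma)<r\},\qquad K_r(u)=\sup_{\gamma\in\Pi}\int_{T_r(\gamma)}|u|^2 .$$

**Known results.** Sogge [13] proved $\|u\|_4\lesssim\lambda^{1/8}\|u\|_2$. Bourgain [5] and Sogge [14] showed that this bound can be saturated only by eigenfunctions that concentrate near geodesics. The main theorem of Blair and Sogge [3, Theorem 1] is the essentially sharp inequality
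$$\|u\|_4\le C_\varepsilon\,\lambda^{1/8}\,\|u\|_2^{1/2}\,K_{\lambda^{-1/2+\varepsilon}}(u)^{1/4},\qquad 0<\varepsilon\le\tfrac12. \tag{1}$$
They raised the problem of taking $\varepsilon=0$. It was raised again by Miao, Sogge, Xi and Yang [11], who proved a bilinear version of (1). The best result at $\varepsilon=0$ known to me is that of Blair and Sogge [4], which has an extra factor $(\log\lambda)^{1/2}$. See Gao, Wu and Xi [9] and Blair [2] for later developments.

**Theorem.** *There is a constant $C$, depending only on $(M,g)$, such that*
$$\|u\|_4\le C\,\lambda^{1/8}\,\|u\|_2^{1/2}\,K_{\lambda^{-1/2}}(u)^{1/4}. \tag{2}$$

Since $K_r$ increases with $r$, this gives (1) with a constant independent of $\varepsilon$. A tube $T_{\lambda^{-1/2}}(\gamma)$ has area $O(\lambda^{-1/2})$. So for $\|u\|_2=1$, (2) and Hölder's inequality give
$$\|u\|_4\lesssim\lambda^{1/8}\sup_{\gamma\in\Pi}\|u\|_{L^2(T_{\lambda^{-1/2}}(\gamma))}^{1/2}\lesssim\lambda^{1/16}\sup_{\gamma\in\Pi}\|u\|_{L^4(T_{\lambda^{-1/2}}(\gamma))}^{1/2}.$$
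This is the remaining assertion of [3, Theorem 1], without its factor $\lambda^\varepsilon$.

**What is new.** The proof is new, and so, as far as I know, is the endpoint (2). The proofs in [3, 4, 11] combine a parametrix, pseudodifferential cutoffs of type $(\frac12,\frac12)$ or close to it, a dyadic decomposition in angle, almost orthogonality, and bilinear oscillatory integral estimates. We use none of these, and we do not use Sogge's $L^p$ bounds. Those papers pass through a microlocal variant of (1), which we neither need nor reprove. Our outside inputs are interior elliptic regularity, basic facts about geodesics, and Plancherel's theorem.

Throughout, set
$$\rho=\lambda^{-1/2},\qquad m(x)=\rho^{-2}\int_{B(x,\rho)}|u|^2 .$$
The theorem follows from two independent estimates, valid for real $u$ and large $\lambda$.

**Proposition A.** $\displaystyle\int_M u^4\lesssim\int_M m^2$.

**Proposition B.** *For every continuous $w\ge0$ on $M$,*
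$$\int_M w\,m\lesssim\Big(\sup_{\gamma\in\Pi}\int_\gamma w\,ds+\lambda^{-1}\sup_M w\Big)\|u\|_2^2 .$$

**Origin of the ideas.** Suppose four plane vectors $\xi_j$ of equal length sum to zero. Then $\xi_1+\xi_2$, $\xi_1+\xi_3$ and $\xi_1+\xi_4$ are mutually orthogonal, so one of them vanishes. This fact underlies the $L^4$ arguments of Fefferman [8], Zygmund [16] and Córdoba [6]. To prove Proposition A we express it as an identity between differential operators acting on a four-point correlation of $u$. In this form it tolerates the errors caused by curvature up to distances of order $\rho$.

Four-point correlations also appear in the conformal bootstrap on hyperbolic surfaces [1, 10]. Planchon and Vega [12] proved bilinear Schrödinger estimates by integration by parts. Proposition B uses the familiar fact that a wave packet transform is approximately transported by the Hamiltonian flow (Córdoba and Fefferman [7], Tataru [15]). We prove the version we need directly.

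## 2. Preliminaries

Implicit constants depend only on $(M,g)$ and on the number of derivatives taken.

By treating real and imaginary parts separately, we may assume that $u$ is real. We may also assume that $\lambda$ exceeds any fixed $\lambda_0$. Indeed, the eigenfunctions with $\lambda\le\lambda_0$ span a finite-dimensional space, so they satisfy $\|u\|_4\lesssim\|u\|_2$. They also satisfy $\|u\|_2^2\lesssim K_\rho(u)$, because boundedly many tubes cover $M$. In particular, we assume that $4\rho$ is less than $1$ and less than the injectivity radius.

**A majorant for derivatives.** Put
$$u_*(x)=\Big(\lambda^2\int_{B(x,1/\lambda)}u^2\Big)^{1/2}.$$
Rescale $B(x,1/\lambda)$ to the unit disc. The eigenvalue equation becomes uniformly elliptic, with coefficients bounded in $C^\infty$. By interior regularity, each derivative of a solution at the centre is bounded by a constant times the $L^2$ norm of the solution on the disc. Hence
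$$|\nabla_g^ku|\lesssim\lambda^ku_*,\qquad k\ge0. \tag{3}$$
By Cauchy–Schwarz and Fubini, and since $1/\lambda\le\rho/2$,
$$\|u_*\|_2\lesssim\|u\|_2,\qquad \|u_*\|_4\lesssim\|u\|_4,\qquad \int_{B(x,\rho/2)}u_*^2\lesssim\rho^2m(x). \tag{4}$$

**Frames.** Let $P$ be the bundle of orthonormal frames $p=(x;e_1,e_2)$, with projection $\pi p=x$. Let $dp$ be area on $M$ times the invariant probability measure on each fibre. For $v\in\mathbb R^2$ put
$$E(p,v)=\exp_x(v_1e_1+v_2e_2).$$

Let $X=(X_1,X_2)$ be the standard horizontal vector fields on $P$. The flow $\varphi^v_t$ of $v\cdot X$ moves the frame $p$ by parallel transport along the geodesic $t\mapsto E(p,tv)$. For $|v|=1$, the map $p\mapsto v_1e_1+v_2e_2$ is a double cover of the unit tangent bundle, and it takes $\varphi_t^v$ to the geodesic flow. So by Liouville's theorem all the flows $\varphi^v_t$ preserve $dp$. Therefore
$$\int_PX_i\phi\,dp=0,\qquad \int_Ph(E(p,v))\,dp=\int_Mh \tag{5}$$
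for all $\phi\in C^1(P)$, $h\in C(M)$ and $v\in\mathbb R^2$.

We now view $u$ in all normal coordinate systems at once:
$$U(p,v)=u(E(p,v)),\qquad U_*(p,v)=u_*(E(p,v)).$$
The symbols $\partial^\alpha$, $\nabla$, $\operatorname{div}$ and $\Delta$ denote the *Euclidean* operators in $v$. On a flat surface, $(\Delta+\lambda^2)U=0$ and $XU=\nabla U$. In general these identities hold up to quadratic errors.

**Lemma.** *If $\lambda^{-1}\le r\le2\rho$ and $|v|\le r$, then*
$$|\partial^\alpha U|\lesssim\lambda^{|\alpha|}U_*, \tag{6}$$
$$|\partial^\alpha(\Delta+\lambda^2)U|\lesssim r^2\lambda^{|\alpha|+2}U_*, \tag{7}$$
$$|\partial^\alpha(X-\nabla)U|\lesssim r^2\lambda^{|\alpha|+1}U_*. \tag{8}$$

*Proof.* Estimate (6) follows from (3) and the chain rule.

Write $O(|v|^k)$ for a smooth function of $(p,v)$, independent of $\lambda$, that vanishes to order $k$ at $v=0$. In normal coordinates $g_{ij}=\delta_{ij}+O(|v|^2)$, so
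$$(\Delta+\lambda^2)U=(\Delta-\Delta_g)U=\sum_{i,j}O(|v|^2)\,\partial_i\partial_jU+\sum_jO(|v|)\,\partial_jU .$$

Next, $X_iE=J(1)$ and $\partial_iE=\tilde J(1)$, where $J$ and $\tilde J$ are the Jacobi fields along $t\mapsto E(p,tv)$ with
$$J(0)=e_i,\quad J'(0)=0,\qquad \tilde J(0)=0,\quad \tilde J'(0)=e_i .$$
This geodesic has speed $|v|$, so in a parallel frame the Jacobi equation reads $J''=O(|v|^2)J$. In that frame both $J(1)$ and $\tilde J(1)$ therefore equal $e_i+O(|v|^2)$. Expanding their difference in the basis $\partial_1E,\partial_2E$ gives
$$(X_i-\partial_i)U=\sum_jO(|v|^2)\,\partial_jU .$$

For $|v|\le r$, a derivative of order $l$ of a coefficient $O(|v|^k)$ is $\lesssim r^{k-l}\le r^k\lambda^l$. Now (7) and (8) follow from Leibniz's rule, (6), and $r\lambda\le r^2\lambda^2$. ∎

## 3. Proof of Proposition A

Let $N=\int_Mu^4$ and $r=\delta\rho$. Here $\delta\le\frac14$ is a positive constant to be chosen, and until it is chosen no implicit constant depends on it. We assume $\lambda\ge\delta^{-2}$, so that $r\ge\lambda^{-1}$.

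**Step 1: the four-point function.** For $v^1,\dots,v^4\in\mathbb R^2$ with $|v^j|\le r$, define
$$\Psi(v^1,v^2,v^3,v^4)=\int_P\prod_{j=1}^4U(p,v^j)\,dp .$$
Let $D_j$ and $\Delta_j$ be the gradient and Laplacian in $v^j$, and let $S=D_1+D_2+D_3+D_4$. By (5), the integral of $X\prod_jU(p,v^j)$ over $P$ is zero. Subtracting it from $S\Psi$ gives
$$S\Psi=\sum_{j=1}^4\int_P\big[(\nabla-X)U\big](p,v^j)\prod_{k\ne j}U(p,v^k)\,dp .$$
By Hölder's inequality, (5) and (4), we have $\int_P\prod_jU_*(p,v^j)\,dp\le\|u_*\|_4^4\lesssim N$. The Lemma therefore gives
$$|\partial^\alpha(\Delta_j+\lambda^2)\Psi|\lesssim r^2\lambda^{|\alpha|+2}N,\qquad |\partial^\alpha S\Psi|\lesssim r^2\lambda^{|\alpha|+1}N, \tag{9}$$
where $\partial^\alpha$ may involve all eight variables.

**Step 2: two polynomial identities.** Consider the vector-valued operators
$$a=D_1+D_2,\qquad b=D_1+D_3,\qquad c=D_1+D_4 .$$
They have constant coefficients, so all their components commute. Expanding both sides shows that
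$$2\,a\cdot b=\Delta_1-\Delta_2-\Delta_3+\Delta_4+(S-2D_4)\cdot S .$$
The right side is unchanged if each $\Delta_j$ is replaced by $\Delta_j+\lambda^2$. Permuting the indices $2,3,4$ gives the corresponding formulas for $a\cdot c$ and $b\cdot c$. So (9) yields
$$|\partial^\alpha(a\cdot b)\Psi|+|\partial^\alpha(a\cdot c)\Psi|+|\partial^\alpha(b\cdot c)\Psi|\lesssim r^2\lambda^4N\qquad\text{for }|\alpha|=2 .$$

The second identity is where dimension two matters. With $a=(a_1,a_2)$, and likewise for $b$ and $c$,
$$(a\cdot a)\,b_1c_1=a_1c_1\,(a\cdot b)+a_2^2\,(b\cdot c)-a_2b_2\,(a\cdot c).$$
This too is checked by expanding. We conclude that
$$|b_1c_1(a\cdot a)\Psi|\lesssim r^2\lambda^4N. \tag{10}$$

**Step 3: integration over a square.** Let $\sigma=(1,0)$. For $0\le s,t\le r/2$, put
$$G(s,t)=\lambda^{-2}\big[(a\cdot a)\Psi\big]\big((s+t)\sigma,\ 0,\ s\sigma,\ t\sigma\big).$$
Here $\partial_s$ acts as $b_1$ and $\partial_t$ acts as $c_1$, so (10) gives $|\partial_s\partial_tG|\lesssim r^2\lambda^2N$. Integrating over $[0,t]^2$, we obtain
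$$|G(0,0)-G(t,0)-G(0,t)+G(t,t)|\lesssim r^4\lambda^2N=\delta^4N. \tag{11}$$

At the origin of normal coordinates $\Delta$ agrees with $\Delta_g$. Hence
$$G(0,0)=\lambda^{-2}\int_Mu^2\Delta_g(u^2)=-4\lambda^{-2}\int_Mu^2|\nabla_gu|^2=-\tfrac43N .$$
The last equality holds because $\lambda^2N=-\int u^3\Delta_gu=3\int u^2|\nabla_gu|^2$.

To bound the other three terms in (11), put
$$H(t)=\int_PU_*(p,0)^2\,U_*(p,t\sigma)^2\,dp .$$
By (6), Hölder's inequality, (5) and (4),
$$|G(s,t)|\lesssim\int_PU_*(p,(s+t)\sigma)\,U_*(p,0)\,U_*(p,s\sigma)\,U_*(p,t\sigma)\,dp\lesssim H(s+t)^{1/2}N^{1/2}.$$
Thus (11) gives
$$N\lesssim\big(H(t)+H(2t)\big)^{1/2}N^{1/2}+\delta^4N .$$
Fix $\delta$, depending only on $(M,g)$, so small that the last term can be absorbed into the left side. Then
$$N\lesssim H(t)+H(2t),\qquad 0\le t\le r/2. \tag{12}$$

**Step 4: averaging.** Integrate (12) against $t\,dt$. The vector $e_1$ is uniformly distributed on the unit circle of $T_xM$, so geodesic polar coordinates give
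$$N\lesssim r^{-2}\int_0^rH(t)\,t\,dt\lesssim\rho^{-2}\iint_{d(x,y)\le\rho/4}u_*(x)^2u_*(y)^2\,dx\,dy .$$
If $d(x,y)\le\rho/4$, then $B(z,\rho/2)$ contains both $x$ and $y$ for every $z\in B(x,\rho/4)$. This set of $z$ has area $\gtrsim\rho^2$. By Fubini and (4),
$$N\lesssim\rho^{-4}\int_M\Big(\int_{B(z,\rho/2)}u_*^2\Big)^2dz\lesssim\int_Mm^2 .$$
This proves Proposition A. ∎

## 4. Proof of Proposition B

Fix $\psi_0\in C_c^\infty(\{|v|<2\})$ equal to $1$ on the unit disc, and let $\psi(v)=\psi_0(v/\rho)$. A hat denotes the unitary Fourier transform in $v$. Put
$$F(p,\xi)=\widehat{\psi U}(p,\xi).$$
We have $m(\pi p)\lesssim\rho^{-2}\int|\psi U|^2\,dv$, so Plancherel's theorem gives
$$\int_Mw\,m\lesssim\rho^{-2}\int_{\mathbb R^2}\int_Pw(\pi p)\,|F(p,\xi)|^2\,dp\,d\xi. \tag{13}$$
Plancherel's theorem, (5) and (4) also show that, for any $h(p,v)$ supported in $|v|\le2\rho$,
$$|h|\lesssim U_*\quad\Longrightarrow\quad\int_{\mathbb R^2}\int_P|\hat h|^2\,dp\,d\xi\lesssim\rho^2\|u\|_2^2. \tag{14}$$
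Below we use the Lemma with $r=2\rho$, together with $\rho^2\lambda^2=\rho^{-2}=\lambda$.

**The region $|\xi|\le\lambda/2$.** The function $(\lambda^2-|\xi|^2)F$ is the Fourier transform of
$$(\Delta+\lambda^2)(\psi U)=\psi\,(\Delta+\lambda^2)U+2\nabla\psi\cdot\nabla U+U\Delta\psi .$$
By (6) and (7), this is $O(\lambda^{3/2}U_*)$. So (14) gives
$$\int_{|\xi|\le\lambda/2}\int_P|F|^2\,dp\,d\xi\lesssim\lambda^{-1}\rho^2\|u\|_2^2 .$$
This region therefore contributes $O(\lambda^{-1}\|u\|_2^2\sup w)$ to the right side of (13).

**The region $|\xi|>\lambda/2$.** Define $f$ by
$$\lambda f=\psi\,(\Delta+\lambda^2)U-U\Delta\psi+2\operatorname{div}\big(\psi\,(X-\nabla)U\big).$$
It is supported in $|v|\le2\rho$, and $|f|\lesssim U_*$ by the Lemma. The product rule gives $2\operatorname{div}(\psi\nabla U)=\Delta(\psi U)+\psi\Delta U-U\Delta\psi$, and hence
$$2\operatorname{div}(\psi\,XU)=(\Delta-\lambda^2)(\psi U)+\lambda f .$$
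Since $X$ acts only on $p$, taking Fourier transforms gives the transport equation
$$2i\,(\xi\cdot X)F=-(|\xi|^2+\lambda^2)F+\lambda\hat f .$$
Multiply by $\overline F$ and take imaginary parts:
$$(\xi\cdot X)|F|^2=\lambda\operatorname{Im}\big(\overline F\hat f\,\big).$$

Fix $\xi$ with $|\xi|>\lambda/2$, and put $\omega=\xi/|\xi|$ and $Q=|F|^2+|\hat f|^2$. Then
$$\big|(\omega\cdot X)|F|^2\big|\le2|F||\hat f|\le Q .$$
Every $y\in C^1[0,1]$ satisfies $y(0)\le\int_0^1(y+|y'|)\,dt$. Applying this to $y(t)=|F(\varphi_t^\omega p,\xi)|^2$ gives
$$|F(p,\xi)|^2\le2\int_0^1Q(\varphi^\omega_tp,\xi)\,dt .$$
Multiply by $w(\pi p)$ and integrate over $P$. Since $\varphi_t^\omega$ preserves $dp$,
$$\int_Pw(\pi p)\,|F(p,\xi)|^2\,dp\le2\int_PQ(p,\xi)\Big(\int_0^1w\big(E(p,-t\omega)\big)\,dt\Big)dp .$$
The inner integral is the integral of $w$ over a unit geodesic segment. Also $\iint Q\,dp\,d\xi\lesssim\rho^2\|u\|_2^2$, by (14) applied to $\psi U$ and to $f$. Integrating in $\xi$, we see that this region contributes $O\big(\|u\|_2^2\sup_{\gamma\in\Pi}\int_\gamma w\,ds\big)$ to the right side of (13). This proves Proposition B. ∎

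## 5. Proof of the Theorem

Write $K=K_\rho(u)$. Every ball of radius $\rho$ lies in some tube $T_\rho(\gamma)$, so $\lambda^{-1}\sup m\le K$.

Each $\gamma\in\Pi$ is a union of boundedly many minimizing segments. It therefore spends time $O(\rho)$ in any ball of radius $\rho$. By Fubini,
$$\int_\gamma m\,ds=\rho^{-2}\int_{T_\rho(\gamma)}u(y)^2\,\big|\{t\in[0,1]:d(\gamma(t),y)<\rho\}\big|\,dy\lesssim\rho^{-1}K .$$
Proposition A, followed by Proposition B with $w=m$, now gives
$$\int_Mu^4\lesssim\int_Mm^2\lesssim(\rho^{-1}K+K)\,\|u\|_2^2\lesssim\lambda^{1/2}\,\|u\|_2^2\,K_{\lambda^{-1/2}}(u).$$
Taking fourth roots gives (2). ∎
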